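\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\e}{{\mathrm e}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\Cov}{\mathbb{C}\mathrm{ov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bM}{{\boldsymbol M}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\bU}{{\boldsymbol U}}
\newcommand{\bV}{{\boldsymbol V}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\FCLT}{\textsc{fclt}}
\newcommand{\MCLT}{\textsc{mclt}}

\title{\bf An elementary proof of the Gaussian scaling limit\\
for infinite-server systems in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

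\begin{document}
\maketitle

\begin{abstract}\noindent
This paper revisits a system of parallel infinite-server queues with a common Poisson input whose rate is redrawn at regular intervals.
Heemskerk, van Leeuwaarden and Mandjes showed that, when both the rate and the resampling frequency grow, the centered and normalized queue lengths converge to a Gaussian process of Ornstein-Uhlenbeck type.
We give a short proof of their theorem, under the original second-moment assumption and for all scaling regimes at once.
One characteristic function gives the finite-dimensional distributions, and Doob's maximal inequality gives tightness.
The proof uses neither the martingale central limit theorem nor Donsker's theorem, and it needs no random time change, fluid limit or integral equation.
\end{abstract}

\section{Introduction}

Arrival counts at call centers and hospitals often have a variance well above their mean \cite{KW14}.
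A Poisson process with a deterministic rate cannot reproduce this \textit{overdispersion}, and the usual remedy is to make the rate random \cite{Cox55}.
Heemskerk, van Leeuwaarden and Mandjes \cite{HLM17} proposed a particularly plain way of doing so.
Time is cut into slots, and each slot receives as its rate an independent copy of a random variable $\Lambda\geqslant0$ with mean $\lambda$ and finite variance $\sigma^2$.
Every arrival then brings one job to each of $d$ infinite-server queues with exponential service times.

In the $N$-th system the rates are multiplied by $N$ and the slots have length $\Delta N^{-\alpha}$, for fixed $\alpha,\Delta>0$.
If $[0,t)$ consists of whole slots, the number of arrivals in it has variance
\[
t\,\big(N\lambda+N^{2-\alpha}\Delta\sigma^2\big).
\]
The Poisson term dominates for $\alpha>1$, the environment dominates for $\alpha<1$, and the two are of the same order for $\alpha=1$.
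The main theorem of \cite{HLM17} is a functional central limit theorem (\FCLT) for the vector of queue lengths, whose limit reflects these three regimes.

The proof in \cite{HLM17} follows the method of \cite{ABM16}, later applied to networks in \cite{JMDW17}.
The queue lengths are written as the solution of an equation driven by randomly time-changed Poisson processes, and a fluid limit identifies the time changes.
The martingale central limit theorem (\MCLT) handles the Poisson terms, and Donsker's theorem handles the environment.
One then passes to the limit in an integral equation and solves it in each regime.

The most economical alternative that we know of is the martingale-free argument of Mandelbaum and Pats \cite{MP98}, as presented by Pang, Talreja and Whitt \cite{PTW07} for Iglehart's M/M/$\infty$ limit \cite{Ig65}.
It replaces the \MCLT{} by the \FCLT{} for the Poisson process.
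Adapted to the present model, it still requires the time-change representation, the fluid limit, Donsker's theorem, and continuity of the composition and integral maps.
One could also start from the limit theorems for general service times \cite{Bo67,KP97,LP16}, but these are considerably deeper than the result at hand.

\medskip\noindent\textbf{Contributions.}
We prove the theorem of \cite{HLM17} without appealing to any other functional limit theorem.
Apart from the standard criterion for weak convergence to a continuous process, the tools are L\'evy's continuity theorem, the characteristic function of a Poisson sum, and Doob's inequality.
The regimes are never separated, because $\alpha$ enters the limit only through two constants.

In Section~\ref{sec:fdd} we write a linear combination of queue lengths as a sum over jobs, and read off its limiting distribution.
In Section~\ref{sec:fclt} we observe that the centered length of a queue with service rate $\mu$, multiplied by $\e^{\mu t}$, is a martingale up to an error coming from a single slot.
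This one martingale carries the randomness of the arrivals, the services and the environment together.
Since its increments are by then known to be asymptotically normal, Doob's inequality yields tightness, and no quadratic variation has to be computed.

The individual ideas have precedents.
Conditioning on the environment is used in \cite[Section~2]{HLM17} for the stationary length of one queue.
Liu, Honnappa, Tindel and Yip \cite{LHTY21} use the same split into Poisson and environmental fluctuations as we do, for a model with bounded rates and general service times, away from the critical regime.
Exponentially weighted martingales are classical for the M/M/$\infty$ queue \cite[Chapter~6]{Ro03}.
That finite-dimensional convergence of martingales can imply tightness is due to Loynes \cite{Lo76} and Aldous \cite{Al89}; the few lines that we need go back to Brown \cite{Br71} and are written out below.
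Our contribution is to combine these ideas so that they replace the machinery described above.

\section{Finite-dimensional distributions}\label{sec:fdd}

In Section~\ref{ss:pre} we define the model and split a linear combination of queue lengths into three terms.
In Section~\ref{ss:lim} we find its limit.
All limits are for $N\to\infty$, unless stated otherwise.

\subsection{Pre-limit results}\label{ss:pre}

\noindent\textbf{Model.}
Put $h:=\Delta N^{-\alpha}$ and $I_j:=[jh,(j+1)h)$.
Let $\Lambda_0,\Lambda_1,\ldots$ be i.i.d.\ copies of $\Lambda$, let $\mathcal G$ be the $\sigma$-algebra that they generate, and set $\Lambda^{(N)}(t):=\Lambda_j$ for $t\in I_j$.
Given $\mathcal G$, the arrival epochs $\tau_1,\tau_2,\ldots$ form a Poisson process with rate $N\Lambda^{(N)}(\cdot)$.

Let $\bS=(S_1,\ldots,S_d)$ have independent exponential entries with rates $\mu_1,\ldots,\mu_d>0$.
The service times of the arriving and of the initial jobs are the entries of i.i.d.\ copies $\bS_n$ and $\bS^0_n$ of $\bS$, so that the length of queue $i$ is
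\begin{equation}\label{eq:M}
M^{(N)}_i(t)=\sum_{n\leqslant M^{(N)}_i(0)}1_{\{t<S^0_{n,i}\}}+\sum_{n\geqslant1}1_{\{\tau_n\leqslant t<\tau_n+S_{n,i}\}}.
\end{equation}
The service times, the initial state $\bM^{(N)}(0)$, and the arrival process together with its environment are mutually independent.

\medskip\noindent\textbf{Centering and normalization.}
Fix constants $\varrho_{i,0}\geqslant0$, put $\beta:=\min\{1,\alpha\}$ and $\eps:=N^{\beta/2-1}$, and define, as in \cite{HLM17},
\[
\varrho_i(t):=\varrho_{i,0}\,\e^{-\mu_it}+\frac{\lambda}{\mu_i}\big(1-\e^{-\mu_it}\big),
\qquad
U_i^{(N)}(t):=\eps\big(M_i^{(N)}(t)-N\varrho_i(t)\big).
\]
Then $h\to0$, $\eps\to0$, $N\eps h\leqslant\sqrt{\Delta h}$, and
\begin{equation}\label{eq:ab}
N\eps^2\to a:=1_{\{\alpha\geqslant1\}},\qquad N^2\eps^2h\to b:=\Delta\,1_{\{\alpha\leqslant1\}}.
\end{equation}
Nothing else about the scaling will be used.

Until the proof of Thm.~\ref{thm:main}, we take the initial state to be deterministic, with $M_i^{(N)}(0)/N\to\varrho_{i,0}$.
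By (\ref{eq:M}), $\E M_i^{(N)}(t)=M_i^{(N)}(0)\e^{-\mu_it}+N\lambda(1-\e^{-\mu_it})/\mu_i$.
Hence
\begin{equation}\label{eq:V}
V_i^{(N)}(t):=\e^{\mu_it}U_i^{(N)}(t)-U_i^{(N)}(0)=\eps\,\e^{\mu_it}\big(M_i^{(N)}(t)-\E M_i^{(N)}(t)\big).
\end{equation}
We work with $\bV^{(N)}$ rather than $\bU^{(N)}$.

\medskip\noindent\textbf{Three sources of fluctuation.}
Fix finitely many times $t_\ell\geqslant0$ and real numbers $\theta_{i\ell}$, and consider $X:=\sum_{i,\ell}\theta_{i\ell}V_i^{(N)}(t_\ell)$.
The contributions of a single job and of a single arrival at time $r$ are described by
\[
f_i(r,x):=\sum_\ell\theta_{i\ell}\,\e^{\mu_it_\ell}1_{\{r\leqslant t_\ell<r+x\}},
\qquad
f(r,\bS):=\sum_if_i(r,S_i).
\]
Put $g(r):=\E f(r,\bS)$ and $q(r):=\E[f(r,\bS)^2]$.
All these functions are bounded, do not depend on $N$, and vanish for $r>\max_\ell t_\ell$; moreover, $g$ is piecewise continuous.
By (\ref{eq:M}) and (\ref{eq:V}), $X=X_1+X_2+X_3$, where
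\begin{align*}
X_1&:=\eps\sum_i\sum_{n\leqslant M_i^{(N)}(0)}\big(f_i(0,S^0_{n,i})-\E f_i(0,S_i)\big),\\
X_2&:=\eps\Big(\sum_{n\geqslant1}f(\tau_n,\bS_n)-N\int_0^\infty g(r)\Lambda^{(N)}(r)\,\dd r\Big),\\
X_3&:=\sum_{j\geqslant0}c_j(\Lambda_j-\lambda),\qquad c_j:=N\eps\int_{I_j}g(r)\,\dd r.
\end{align*}
The three terms are due to the initial jobs, the new jobs and the environment, respectively.

Given $\mathcal G$, the pairs $(\tau_n,\bS_n)$ form a Poisson process with intensity $N\Lambda^{(N)}(r)\,\dd r\,\PR(\bS\in\dd{\boldsymbol x})$.
Write $\iota:=\sqrt{-1}$.
The sum of a bounded function $\varphi$ over a Poisson process with finite intensity measure $\nu$ has mean $\int\varphi\,\dd\nu$ and variance $\int\varphi^2\,\dd\nu$, and its characteristic function at $1$ is $\exp\int(\e^{\iota\varphi}-1)\,\dd\nu$ \cite[Sections~3.2 and~5.2]{Ki93}.
Therefore $\E[X_2\,|\,\mathcal G]=0$, and
\begin{align}
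\E[X_2^2\,|\,\mathcal G]&=N\eps^2\int_0^\infty q(r)\Lambda^{(N)}(r)\,\dd r=:Q,\nonumber\\
\E[\e^{\iota X_2}\,|\,\mathcal G]&=\exp\Big(N\int_0^\infty\E\big[\e^{\iota\eps f(r,\bS)}-1-\iota\eps f(r,\bS)\big]\Lambda^{(N)}(r)\,\dd r\Big).\label{eq:cf}
\end{align}

\subsection{Limit results}\label{ss:lim}

Let $W_0,\ldots,W_d$ be independent standard Brownian motions, and define
\[
V_i(t):=\sqrt{a\lambda+b\sigma^2}\int_0^t\e^{\mu_ir}\,\dd W_0(r)+\int_0^t\e^{\mu_ir}\sqrt{a\mu_i\varrho_i(r)}\,\dd W_i(r).
\]
Then $\bV$ is a continuous zero-mean Gaussian process with independent increments.
For $s\leqslant t$ we have $\Cov(V_i(s),V_k(t))=\Gamma_{ik}(s)$, where
\begin{equation}\label{eq:Gamma}
\begin{aligned}
\Gamma_{ii}(s)&=a\Big(\varrho_{i,0}+\frac{\lambda}{\mu_i}\e^{\mu_is}\Big)\big(\e^{\mu_is}-1\big)+\frac{b\sigma^2}{2\mu_i}\big(\e^{2\mu_is}-1\big),\\
\Gamma_{ik}(s)&=\frac{a\lambda+b\sigma^2}{\mu_i+\mu_k}\big(\e^{(\mu_i+\mu_k)s}-1\big)\qquad(i\neq k).
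\end{aligned}
\end{equation}

\begin{lemma}[Asymptotic normality]\label{lem:fdd}
The finite-dimensional distributions of $\bV^{(N)}$ converge to those of $\bV$, and so do the variances.
\end{lemma}

\begin{proof}
If $\xi$ has mean zero and finite variance, then $\log\E\,\e^{\iota u\xi}=-u^2(\frac12\Var\,\xi+o(1))$ as $u\to0$.
For i.i.d.\ copies $\xi_j$ and weights with $\max_j|u_j|\to0$ and $\sum_ju_j^2\to c<\infty$, it follows that $\E\exp(\iota\sum_ju_j\xi_j)\to\exp(-\frac12c\,\Var\,\xi)$.

This applies to each of the $d$ independent sums in $X_1$, since $\eps^2M_i^{(N)}(0)\to a\varrho_{i,0}$.
It also applies to $X_3$, since $|c_j|\leqslant\sqrt{\Delta h}\,\sup|g|$ and, by (\ref{eq:ab}),
\[
\sum_jc_j^2=N^2\eps^2h\cdot\sum_jh\Big(\frac1h\int_{I_j}g(r)\,\dd r\Big)^2\to b\int_0^\infty g(r)^2\,\dd r.
\]
Thus $\E\,\e^{\iota X_m}\to\e^{-v_m/2}$ and $\E X_m^2\to v_m$ for $m=1,3$, with
\[
v_1:=a\sum_i\varrho_{i,0}\,\Var f_i(0,S_i),\qquad v_3:=b\sigma^2\int_0^\infty g(r)^2\,\dd r.
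\]

For $X_2$, note that
\[
\E Q\to v_2:=a\lambda\int_0^\infty q(r)\,\dd r,\qquad
\Var\,Q=(N\eps^2)^2\sigma^2\sum_j\Big(\int_{I_j}q(r)\,\dd r\Big)^2=O(h).
\]
As $f$ is bounded, Taylor's formula shows that the exponent in (\ref{eq:cf}) is $-\frac12Q\,(1+O(\eps))$, with a deterministic constant in the error term.
So $\E[\e^{\iota X_2}\,|\,\mathcal G]\to\e^{-v_2/2}$ in probability, and by boundedness also in $L^1$.
Now $X_3$ is $\mathcal G$-measurable and $X_1$ is independent of $(X_2,X_3)$.
With $v:=v_1+v_2+v_3$ we obtain
\[
\E\,\e^{\iota X}=\E\,\e^{\iota X_1}\cdot\E\big[\e^{\iota X_3}\,\E[\e^{\iota X_2}\,|\,\mathcal G]\big]\to\e^{-v/2}.
\]
The three terms are uncorrelated, so $\E X^2\to v$ as well.

It remains to identify $v$, which is a quadratic form in the $\theta_{i\ell}$.
Put $\chi_{i,t}(r):=\e^{\mu_it}1_{\{r\leqslant t<r+S_i\}}$.
The matrix entry of this form for queue $i$ at time $s$ and queue $k$ at time $t\geqslant s$ is
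\begin{multline*}
a\varrho_{i,0}\,1_{\{i=k\}}\,\Cov\big(\chi_{i,s}(0),\chi_{i,t}(0)\big)\\
+\int_0^s\Big(a\lambda\,\E[\chi_{i,s}(r)\chi_{k,t}(r)]+b\sigma^2\,\E\chi_{i,s}(r)\,\E\chi_{k,t}(r)\Big)\dd r.
\end{multline*}
For $r\leqslant s\leqslant t$ we have $\E\chi_{i,t}(r)=\e^{\mu_ir}$ and $\E[\chi_{i,s}(r)\chi_{i,t}(r)]=\e^{\mu_i(s+r)}$, while different queues give independent factors.
The entry therefore equals $\Gamma_{ik}(s)$, and L\'evy's continuity theorem completes the proof.
\end{proof}

\section{Functional central limit theorem}\label{sec:fclt}

We now pass from finitely many time points to whole paths.
Section~\ref{ss:osc} bounds the oscillations of $\bV^{(N)}$, and Section~\ref{ss:main} contains the main theorem.

\subsection{Oscillations of the scaled queue length}\label{ss:osc}

Write $w_T(x,\delta):=\sup\{|x(t)-x(s)|:s,t\in[0,T],\ |t-s|\leqslant\delta\}$.

\begin{lemma}[Tightness]\label{lem:tight}
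For every $i$ and all $T,\eta>0$,
\[
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\PR\big(w_T(V_i^{(N)},\delta)>\eta\big)=0.
\]
\end{lemma}

\begin{proof}
We drop the index $i$.
Let $\mathcal F_t$ be generated by the arrivals, the departures and the rate $\Lambda^{(N)}(\cdot)$ during $[0,t]$.
A job that is present at time $t$, or arrives at time $r>t$, survives until $T$ with probability $\e^{-\mu(T-t)}$ or $\e^{-\mu(T-r)}$, respectively.
Hence, for $t\leqslant T$,
\[
\E\big[\e^{\mu T}M^{(N)}(T)\,\big|\,\mathcal F_t\big]=\e^{\mu t}M^{(N)}(t)+N\int_t^T\e^{\mu r}\,\E\big[\Lambda^{(N)}(r)\,\big|\,\mathcal F_t\big]\,\dd r.
\]
The conditional mean of the rate is $\Lambda^{(N)}(t)$ until the end $\bar t$ of the slot containing $t$, and $\lambda$ afterwards.
Subtracting expectations and multiplying by $\eps$ gives
\begin{equation}\label{eq:mart}
Z(t):=V^{(N)}(t)+R(t)=\E\big[V^{(N)}(T)\,\big|\,\mathcal F_t\big],
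\end{equation}
where
\[
R(t):=N\eps\big(\Lambda^{(N)}(t)-\lambda\big)\int_t^{\min\{\bar t,T\}}\e^{\mu r}\,\dd r.
\]
So $Z$ is a right-continuous martingale on $[0,T]$.
By (\ref{eq:mart}) and Lemma~\ref{lem:fdd} it is bounded in $L^2$, uniformly in $N$.

The correction $R$ is negligible.
Indeed, $|R(t)|\leqslant\e^{\mu T}\sqrt{\Delta h}\,|\Lambda^{(N)}(t)-\lambda|$, so that
\begin{equation}\label{eq:R}
\PR\Big(\sup_{t\leqslant T}|R(t)|>\eta\Big)\leqslant\Big(\frac Th+1\Big)\,\PR\Big(|\Lambda-\lambda|>\frac{\eta\,\e^{-\mu T}}{\sqrt{\Delta h}}\Big)\to0,
\end{equation}
because $\sigma^2<\infty$ implies $x^2\,\PR(|\Lambda-\lambda|>x)\to0$ as $x\to\infty$.

Fix $s<t$ in $[0,T]$.
By Lemma~\ref{lem:fdd} and (\ref{eq:R}), $Z(t)-Z(s)$ converges in distribution to $G:=V(t)-V(s)$.
This variable is normal with mean zero and variance at most $L(t-s)$, where $L$ is a Lipschitz constant of $\Gamma_{ii}$ on $[0,T]$.
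Doob's inequality for the non-negative submartingale $r\mapsto(|Z(r)-Z(s)|-\eta)^+$ yields
\begin{align*}
\PR\Big(\sup_{s\leqslant r\leqslant t}|Z(r)-Z(s)|>2\eta\Big)
&\leqslant\frac1\eta\,\E\big(|Z(t)-Z(s)|-\eta\big)^+\\
&\to\frac1\eta\,\E\big(|G|-\eta\big)^+\leqslant\frac{\E G^4}{\eta^4}\leqslant\frac{3L^2(t-s)^2}{\eta^4};
\end{align*}
the expectations converge because the $L^2$ bound gives uniform integrability.

Finally, cut $[0,T]$ into $m$ closed intervals of equal length.
If on each of them $Z$ stays within $2\eta$ of its value at the left endpoint, then $w_T(Z,T/m)\leqslant6\eta$.
A union bound and (\ref{eq:R}) thus give
\[
\limsup_{N\to\infty}\PR\big(w_T(V^{(N)},T/m)>8\eta\big)\leqslant\frac{3L^2T^2}{m\,\eta^4}.
\]
Let $m\to\infty$, and recall that $\eta$ was arbitrary.
\end{proof}

\subsection{Proof of the functional central limit theorem}\label{ss:main}

Let $D$ be the space of c\`adl\`ag functions from $[0,\infty)$ to $\R^d$, with the Skorokhod $J_1$ topology.
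We use the following standard criterion; see \cite[Thms.~15.1 and~15.5]{Bi68}, and \cite[Prop.~VI.3.26]{JS03} for vector-valued processes on the half-line.
\textit{A sequence of processes converges weakly in $D$ to a continuous process if the finite-dimensional distributions converge and every coordinate satisfies the condition in Lemma~\ref{lem:tight}.}

The result below is the \FCLT{} of \cite{HLM17} (Thm.~3.2 in the arXiv version), with the assumption on the initial state made explicit.
That state may now be random.

\begin{thm}[\textsc{fclt}]\label{thm:main}
Let $\alpha>0$ and $\E[\Lambda^2]<\infty$, and suppose that $\bU^{(N)}(0)$ converges in distribution to $\bU(0)$.
Then $\bU^{(N)}$ converges weakly in $D$ to the process $\bU$ given by
\[
U_i(t)=\e^{-\mu_it}\big(U_i(0)+V_i(t)\big),\qquad i=1,\ldots,d,
\]
with $\bV$ independent of $\bU(0)$.
Given $\bU(0)$, this process is Gaussian with means $\e^{-\mu_it}U_i(0)$, and its covariance matrix at time $t$ has the entries
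\begin{align*}
C_{ii}(t)&=1_{\{\alpha\geqslant1\}}\Big(\frac{\lambda}{\mu_i}+\varrho_{i,0}\e^{-\mu_it}\Big)\big(1-\e^{-\mu_it}\big)+1_{\{\alpha\leqslant1\}}\frac{\Delta\sigma^2}{2\mu_i}\big(1-\e^{-2\mu_it}\big),\\
C_{ik}(t)&=\frac{1_{\{\alpha\geqslant1\}}\lambda+1_{\{\alpha\leqslant1\}}\Delta\sigma^2}{\mu_i+\mu_k}\big(1-\e^{-(\mu_i+\mu_k)t}\big)\qquad(i\neq k).
\end{align*}
In particular, the limit has mean zero if $\bU(0)={\boldsymbol 0}$.
\end{thm}

\begin{proof}
First let $\bU^{(N)}(0)=\bu_N$ be deterministic, with $\bu_N\to\bu$.
Then $M_i^{(N)}(0)/N\to\varrho_{i,0}$, so Lemmas~\ref{lem:fdd} and~\ref{lem:tight} show that $\bV^{(N)}$ converges weakly to $\bV$.
By (\ref{eq:V}), $U_i^{(N)}(t)=\e^{-\mu_it}(u_{N,i}+V_i^{(N)}(t))$.
Convergence in $D$ to a continuous path is locally uniform, so $\bU^{(N)}$ converges weakly to $\bU$ started from $\bu$.

For a random initial state, take a bounded continuous function $F$ on $D$.
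Let $\phi_N(\bu)$ and $\phi(\bu)$ be the means of $F(\bU^{(N)})$ and $F(\bU)$ when the processes start from $\bu$.
We have just shown that $\phi_N(\bu_N)\to\phi(\bu)$ whenever $\bu_N\to\bu$.
Choose versions of the vectors $\bU^{(N)}(0)$ that converge almost surely.
Bounded convergence then gives $\E\,\phi_N(\bU^{(N)}(0))\to\E\,\phi(\bU(0))$, that is, $\E F(\bU^{(N)})\to\E F(\bU)$.

The covariances follow from (\ref{eq:Gamma}), as $C_{ik}(t)=\e^{-(\mu_i+\mu_k)t}\,\Gamma_{ik}(t)$.
\end{proof}

The limit is the process of Ornstein-Uhlenbeck type that solves
\[
\dd U_i(t)=-\mu_iU_i(t)\,\dd t+\sqrt{a\lambda+b\sigma^2}\,\dd W_0(t)+\sqrt{a\mu_i\varrho_i(t)}\,\dd W_i(t).
\]
The fast, slow and intermediate regimes of \cite{HLM17} correspond to $(a,b)=(1,0)$, $(0,\Delta)$ and $(1,\Delta)$, respectively.

\section{Discussion and future research}

We have derived the \FCLT{} by the two steps of the textbook proof of Donsker's theorem: a central limit theorem for finitely many time points, and a maximal inequality on short intervals.
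The time-change method describes the departures implicitly, through the queue length itself, which is why it needs a fluid limit and an integral equation.
The explicit sum (\ref{eq:M}) avoids both.
Its drawback is that it does not display a martingale, and identity (\ref{eq:mart}) supplies one.

The argument relies on jobs not interacting, so the time-change method keeps its advantage for systems with finitely many servers.
Memorylessness of the service times is essential only in (\ref{eq:mart}), and it would be interesting to find an equally short tightness argument for general service times.
The large deviations results of \cite{HLM17} are a separate matter and have not been addressed here.

\begin{thebibliography}{99}\small

\bibitem{Al89} D.~Aldous.
Stopping times and tightness II.
\textit{Ann. Probab.} 17:586--595, 1989.

\bibitem{ABM16} D.~Anderson, J.~Blom, M.~Mandjes, H.~Thorsdottir and K.~de Turck.
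A functional central limit theorem for a Markov-modulated infinite-server queue.
\textit{Methodol. Comput. Appl. Probab.} 18:153--168, 2016.

\bibitem{Bi68} P.~Billingsley.
\textit{Convergence of Probability Measures}.
Wiley, 1968.

\bibitem{Bo67} A.~A. Borovkov.
On limit laws for service processes in multi-channel systems.
\textit{Siberian Math. J.} 8:746--763, 1967.

\bibitem{Br71} B.~M. Brown.
Martingale central limit theorems.
\textit{Ann. Math. Statist.} 42:59--66, 1971.

\bibitem{Cox55} D.~R. Cox.
Some statistical methods connected with series of events.
\textit{J. Roy. Statist. Soc. B} 17:129--164, 1955.

\bibitem{HLM17} M.~Heemskerk, J.~van Leeuwaarden and M.~Mandjes.
Scaling limits for infinite-server systems in a random environment.
\textit{Stochastic Systems} 7:1--31, 2017. arXiv:1602.00499.

\bibitem{Ig65} D.~L. Iglehart.
Limiting diffusion approximations for the many server queue and the repairman problem.
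\textit{J. Appl. Probab.} 2:429--441, 1965.

\bibitem{JS03} J.~Jacod and A.~N. Shiryaev.
\textit{Limit Theorems for Stochastic Processes}, 2nd edition.
Springer, 2003.

\bibitem{JMDW17} H.~M. Jansen, M.~Mandjes, K.~De Turck and S.~Wittevrongel.
Diffusion limits for networks of Markov-modulated infinite-server queues.
arXiv:1712.04251, 2017.

\bibitem{KW14} S.-H. Kim and W.~Whitt.
Are call center and hospital arrivals well modeled by nonhomogeneous Poisson processes?
\textit{Manuf. Serv. Oper. Manag.} 16:464--480, 2014.

\bibitem{Ki93} J.~F.~C. Kingman.
\textit{Poisson Processes}.
Oxford University Press, 1993.

\bibitem{KP97} E.~V. Krichagina and A.~A. Puhalskii.
A heavy-traffic analysis of a closed queueing system with a GI/$\infty$ service center.
\textit{Queueing Systems} 25:235--280, 1997.

\bibitem{LHTY21} Y.~Liu, H.~Honnappa, S.~Tindel and N.~K. Yip.
Diffusion approximations for Cox/$G_t$/$\infty$ queues in a fast oscillatory random environment.
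arXiv:2108.12890, 2021.

\bibitem{Lo76} R.~M. Loynes.
A criterion for tightness for a sequence of martingales.
\textit{Ann. Probab.} 4:859--862, 1976.

\bibitem{LP16} H.~Lu and G.~Pang.
Gaussian limits for a fork-join network with nonexchangeable synchronization in heavy traffic.
\textit{Math. Oper. Res.} 41:560--595, 2016.

\bibitem{MP98} A.~Mandelbaum and G.~Pats.
State-dependent stochastic networks, part I: approximations and applications with continuous diffusion limits.
\textit{Ann. Appl. Probab.} 8:569--646, 1998.

\bibitem{PTW07} G.~Pang, R.~Talreja and W.~Whitt.
Martingale proofs of many-server heavy-traffic limits for Markovian queues.
\textit{Probab. Surveys} 4:193--267, 2007.

\bibitem{Ro03} P.~Robert.
\textit{Stochastic Networks and Queues}.
Springer, 2003.

\end{thebibliography}

\end{document}
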